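# A short proof that effective minimal shifts are simulated by minimal shifts of finite type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Durand and Romashchenko proved that every effective minimal (or quasiperiodic) $\mathbb Z^d$-shift is simulated by a minimal (or quasiperiodic) $\mathbb Z^{d+1}$-shift of finite type. We give a short self-contained proof of both theorems for every $d$. They follow from one stronger statement: every effective shift is simulated by a shift of finite type in which vertical translation acts minimally on each fibre.

## 1. Introduction

A *shift* is a closed, translation-invariant subset of $\Sigma^{\mathbb Z^d}$, where $\Sigma$ is finite. It is *effective* if it is defined by a computably enumerable set of forbidden patterns, and *of finite type* (an SFT) if finitely many patterns suffice. A nonempty shift is *minimal* if it has no proper nonempty subshift. A configuration is *quasiperiodic* if each of its patterns occurs in each of its sufficiently large cubes, or equivalently if it lies in a minimal shift. A shift is *quasiperiodic* if all its configurations are.

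As in [3, 4], a $\mathbb Z^{d+1}$-shift $B$ *simulates* a $\mathbb Z^d$-shift $A$ if some letter-to-letter map sends $B$ onto the set of vertically constant configurations $(u,t)\mapsto x(u)$ with $x\in A$. We write $\pi:B\to A$ for the induced surjection. In particular, $A$ is a factor of the projective subdynamics of $B$ on $\mathbb Z^d\times\{0\}$.

### Previous results

Hochman [8] realized every effective shift using an SFT with two extra dimensions. Aubrun and Sablik [1] and Durand, Romashchenko and Shen [5] reduced this to one.

Answering a question of Jeandel, Durand and Romashchenko [3, Theorems 1 and 2] showed that the SFT can be taken quasiperiodic if $A$ is quasiperiodic, and minimal if $A$ is minimal. Their proof, expanded in [4], is the simplest one known to us.

Gangloff and Sablik [7] proved a related theorem for minimal effective Cantor systems, using two extra dimensions. Callard, Guillon, Paviet Salomon and Vanier [2] turned the fixed-point method into a general criterion for soficity, which recovers the theorem of [1, 5].

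### What is new

**Theorem.** *Let $d\ge1$ and let $A$ be any effective $\mathbb Z^d$-shift. There is a $\mathbb Z^{d+1}$-SFT $B$ such that:*

*(a) $B$ simulates $A$.*

*(b) If $y,\tilde y\in B$ and $\pi(y)=\pi(\tilde y)$, then for every finite $W\subset\mathbb Z^{d+1}$ some vertical translate of $\tilde y$ agrees with $y$ on $W$.*

To our knowledge, (b) is new. It gives both theorems of [3] at once.

**Corollary (Durand–Romashchenko).** *If $A$ is minimal, so is $B$. If $A$ is quasiperiodic, so is $B$.*

*Proof.* Let $A_0\subseteq A$ be a minimal shift and let $E$ be a nonempty subshift of $\pi^{-1}(A_0)$. Then $\pi(E)$ is a nonempty subshift of $A_0$, so it equals $A_0$. Hence every $y\in\pi^{-1}(A_0)$ has the same image as some $\tilde y\in E$, and (b) gives $y\in E$. So $\pi^{-1}(A_0)$ is minimal. Both claims follow, since a shift is quasiperiodic exactly when it is a union of minimal shifts. ∎

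### The method

We use self-simulation with growing zoom factors [5, 6], but we assume no result about tilings. The only imported tools are the Chinese remainder theorem and the Cook–Levin formula. Three changes make the proof short.

1. **Blocks have pairwise coprime sides, and letters are constant along diagonals.** A block can then read a whole box of the simulated configuration directly. A diagonal translation moves the grid of blocks to any position without changing the letters. This removes from [3] the zones of responsibility, the delegation of letters through fathers and uncles, both lemmas on products with periodic sequences, and the separate construction for the minimal case.

2. **A block is the variable–clause incidence matrix of a 3-CNF formula.** This replaces the routed wires and the computation zone. The description is the same in every dimension.

3. **The computation inside a block never reads the state that the block represents.** Each bit is therefore either determined by the letters and the grids, or a copy (possibly negated) of one bit of the next level. One fixed periodic background then replaces conditions (p1)–(p4), the position-dependent slots and the case analysis of [3].

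Planting rare patterns in every block is an idea of Durand and Romashchenko. Coprime periods were used to obtain minimality, for counters, in [7]. Rectangular blocks appear in [2], among other places. Drawing a formula as an incidence matrix is folklore.

## 2. Grids

By adding letters and forbidding them, assume $\Sigma=\{0,1\}^\sigma$ with $\sigma\ge1$. Index the coordinates of $\mathbb Z^{d+1}$ by $0,\dots,d$, and multiply vectors coordinatewise. With $e_i$ the unit vectors, put

$$\Delta=\{0,e_0,\dots,e_d\},\qquad \mathbf 1=(1,\dots,1),\qquad \varphi(z)=(z_1-z_0,\dots,z_d-z_0).$$

The automorphism $z\mapsto(\varphi(z),z_0)$ of $\mathbb Z^{d+1}$ sends $\mathbf 1$ to the vertical unit vector. So it suffices to prove the theorem with *diagonal* translations, by multiples of $\mathbf 1$, in place of vertical ones. Given $x\in\Sigma^{\mathbb Z^d}$, the *letter* of a site $z\in\mathbb Z^{d+1}$ is $x(\varphi(z))$.

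Fix primes $7\le b_0<\dots<b_d$. For an integer $h\ge2$, chosen in §3.4, put

$$n_k=h^{k+1},\qquad N_k=(b_0^{n_k},\dots,b_d^{n_k}),\qquad L_0=\mathbf 1,\qquad L_{k+1}=L_kN_k .$$

A *$k$-grid* is a coset of $L_k\mathbb Z^{d+1}$. Each $(k+1)$-grid $G'$ lies in a unique $k$-grid $G$, and each $z\in G$ is uniquely of the form

$$z=c+L_kp,\qquad c\in G',\quad p\in P_k:=\textstyle\prod_i[0,N_{k,i}).$$

We call $p$ the *address* of $z$. The sites with a given $c$ form *block $c$*.

When $k$ is fixed we abbreviate

$$n=n_k,\qquad L=L_k=(\ell_0,\dots,\ell_d),\qquad L'=L_{k+1},\qquad M=\ell_1\cdots\ell_d .$$

The definitions give

$$h\le n,\qquad k\le n,\qquad n_{k+1}\le n^2,\qquad \ell_0M\le(b_0\cdots b_d)^{n/(h-1)}.\tag{1}$$

The $\ell_i$ are pairwise coprime, so the Chinese remainder theorem has two consequences.

**(C1)** Any two $k$-grids are diagonal translates of each other. In particular, $\varphi$ maps every grid onto $\mathbb Z^d$.

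**(C2)** Let $q(t)=(t,\lceil t\ell_0/\ell_1\rceil,\dots,\lceil t\ell_0/\ell_d\rceil)$. Coordinate $i$ of $\varphi(Lq(t))$ is $(-t\ell_0)\bmod\ell_i$. So, as $t$ runs over any $M$ consecutive integers, $\varphi(Lq(t))$ runs exactly once over $U_k:=\prod_{i=1}^d[0,\ell_i)$.

The *sample at $c$* is the string of $\sigma M$ bits whose bit $t$ is digit $\lfloor t/M\rfloor$ of the letter of $c+Lq(t)$. All numberings start at $0$. By (C2), the sample lists in a fixed order the digits of $x$ on $\varphi(c)+U_k$. In particular, it contains the letter of $c$.

## 3. The construction

### 3.1 Configurations of level $k$

A *state* consists of one bit on each of the following *tracks*:

- three *clause tracks*, numbered $1,2,3$;
- a *variable track* $(\delta,i)$ for each $\delta\in\Delta$ and $i\in\{0,1\}$.

A state is *legal* if at least one of its three clause bits is $1$.

Let $\Gamma$ be the finite set of clauses with one or two literals in formal variables $S(\delta,\tau)$, where $\delta\in\Delta$ and $\tau$ is a track. A *rule* is a subset of $\Gamma$. In §3.3 we define a rule $R_k(p,a)$ for all $k\ge0$, $p\in P_k$ and $a\in\Sigma$.

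A *$k$-configuration over $x$* consists of a $k$-grid $G$, a $(k+1)$-grid $G'\subset G$, and a state at each site of $G$. A site $z\in G$ with address $p$ and letter $a$ is *valid* if:

- its state is legal, and
- all clauses of $R_k(p,a)$ hold when $S(\delta,\tau)$ is read as bit $\tau$ of the site $z+L_k\delta$.

The configuration is *valid* if all its sites are.

**We let $B$ be the set of valid $0$-configurations over all $x\in\Sigma^{\mathbb Z^d}$**, recorded by writing at each site its letter, address and state. The map $\pi$ keeps the letter. This is an SFT, because the conditions are local: letters are constant along diagonals, a step $e_i$ adds $e_i$ to the address modulo $N_0$, and each site is valid.

### 3.2 A formula describing the next level

We use the standard succinct form of the Cook–Levin theorem (see [9, Chapters 8 and 20]). A 3-CNF has at most three literals per clause, and we allow the constants $0,1$ as literals.

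**Fact.** *For a deterministic one-tape Turing machine $\mu$ and integers $m,T$, there is a 3-CNF in $m$ input variables and some auxiliary variables with the following properties.*

- *An input extends to a satisfying assignment if and only if $\mu$ accepts it within $T$ steps. The extension is then unique.*
- *For fixed $\mu$, there are $O((m+T)^2)$ variables and clauses.*
- *One algorithm computes from $(\mu,m,T,j)$ the numbers of variables and clauses, and clause number $j$ if it exists. For fixed $\mu$ its running time is polynomial in $\log(m+T+j)$.*

Indeed, the space-time table of $\mu$ is evaluated by a rectangular array of constant-size circuits, identical except on the border. Give each gate a variable, define it by at most four clauses, and require acceptance. Locating a clause in the array takes a few divisions.

For now, let $\mu$ and $h$ be arbitrary. Fix $k$ and a $(k+1)$-grid $G'$. Each $c\in G'$ owns the following Boolean variables, numbered consecutively in this order:

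- *sample variables* $w_t(c)$, for $0\le t<\sigma M$;
- *address variables* $\alpha(c)$, holding the fixed-length binary code of an element of $P_{k+1}$;
- *switches* $r_\gamma(c)$, for $\gamma\in\Gamma$, so that $r(c)$ describes a rule;
- *state variables* $s_\tau(c)$, one for each track $\tau$;
- the auxiliary variables of (F1) below.

The formula $\Phi(c)$ consists of the following clauses, also numbered consecutively.

**(F1)** The Cook–Levin clauses saying that $\mu$ accepts, within $2^n$ steps, the input
$$\big(\mu,\ h,\ k,\ w(c),\ r(c),\ (\alpha(c+L'\delta))_{\delta\in\Delta}\big).$$
The bits of a self-delimiting code of $\mu,h,k$ are substituted as constants.

**(F2)** The clause $s_1(c)\vee s_2(c)\vee s_3(c)$.

**(F3)** For each $\gamma\in\Gamma$, the clause $\neg r_\gamma(c)\vee\gamma$, with $S(\delta,\tau)$ replaced by $s_\tau(c+L'\delta)$.

Thus $\Phi(c)$ is a 3-CNF in variables owned by the sites $c+L'\delta$. **The state variables do not occur in (F1).**

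### 3.3 Drawing the formula

We *label* each bit of each site of the $k$-grid $G\supset G'$ with a literal. At address $p$ of block $c$:

- track $(\delta,i)$ is labelled with variable number $p_i$ of $c+L'\delta$;
- tracks $1,2,3$ are labelled with the literals of clause number $p_1$ of $\Phi(c)$, padded with $0$ if the clause is short.

For $d=1$, this means that variable $j$ runs along column $j$ and row $j$, and clause $j$ occupies row $j$.

If there is no variable or clause with the required number, the label of track $\tau$ is the constant $\beta(p)_\tau$. Here the *background* $\beta$ is a fixed periodic configuration of legal states on $\mathbb Z^{d+1}$ that contains every pattern of legal states on $\{0,\dots,5\}^{d+1}$.

The rule $R_k(p,a)$ imposes the following on a site $z$ with address $p$ and letter $a$.

**(R1)** A bit of $z$ labelled with a constant equals that constant.

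**(R2)** Suppose a bit of $z$ and a bit of $z+L\delta$, with $\delta\in\Delta$, are labelled with literals of the same variable. Then these bits are equal if the literals are equal, and opposite otherwise.

**(R3)** If $p=q(t)$ with $0\le t<\sigma M$, then the bit of $z$ on track $(0,0)$ equals digit $\lfloor t/M\rfloor$ of $a$. (The label of this bit is $w_t(c)$.)

These conditions are expressed by clauses from $\Gamma$, and they depend only on $\mu,h,k,p,a$. To compute them, one finds the labels of $d+2$ sites and does arithmetic on $O(n)$-bit numbers. By the Fact, one algorithm computes $R_k(p,a)$ from $(\mu,h,k,p,a)$. For fixed $\mu$, its running time is bounded by a polynomial in $n_k$ that does not depend on $h$ or $k$. This algorithm never runs $\mu$.

### 3.4 Choosing $\mu$ and $h$

Let $V$ be a machine that, on input $(\mu,h,k,w,r,(\alpha_\delta)_{\delta\in\Delta})$, reads $w$ as a pattern on $U_k$ using (C2), and accepts if and only if the following hold.

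**(V1)** $\alpha_0\in P_{k+1}$, and $\alpha_\delta=(\alpha_0+\delta)\bmod N_{k+1}$ for all $\delta\in\Delta$.

**(V2)** $r=R_{k+1}(\alpha_0,a)$, where $a$ is the letter of the pattern at $0$. The rule is computed with the $\mu$ and $h$ given in the input.

**(V3)** The pattern contains none of the forbidden patterns of $A$ printed in the first $k$ steps of their enumeration.

The definition of $V$ does not refer to $V$. **Now take $\mu=V$.**

On the inputs occurring in (F1), both the input length and the running time of $V$ are at most $C(n+M)^C$, with $C$ independent of $h$ and $k$. This uses $k\le n$ and $n_{k+1}\le n^2$. By (1), we can fix $h$ so large that the following hold for every $k$.

1. $C(n+M)^C\le2^n$. So the time limit in (F1) never interrupts $V$.
2. Each $c$ has at most $5^n$ variables and at most $5^n$ clauses, since both numbers are $O(4^n)$. So all of them are drawn.
3. $\sigma\ell_0M<7^n$. So $q(t)\in P_k$ for all $0\le t<\sigma M$.
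4. The restriction of $\beta$ to the *free zone* $[5^n,7^n)^{d+1}\subseteq P_k$ contains every pattern of legal states on $\{0,\dots,5\}^{d+1}$.

By item 2, a site whose address $p$ lies in the free zone is valid if and only if its state is $\beta(p)$.

This completes the definition of $B$.

## 4. Passing between levels

Fix $x$, $k$ and a $(k+1)$-grid $G'$. Any assignment to the variables of all $c\in G'$ *draws* a $k$-configuration, in which each bit takes the value of its label. Call the assignment *correct at $c$* if $\Phi(c)$ holds and $w(c)$ is the sample at $c$.

**Lemma 1.** *If an assignment is correct at $c$, then all sites of block $c$ in its drawing are valid. Conversely, every valid $k$-configuration is drawn by an assignment that is correct everywhere.*

*Proof.* Every drawing satisfies (R1) and (R2). In block $c$, condition (R3) says exactly that $w(c)$ is the sample. Since $\beta$ is legal, legality of all states in block $c$ says exactly that $\Phi(c)$ holds. It remains to show that a valid configuration is a drawing. By (R1) and (R2), it suffices to show that the sites whose labels involve a given variable form a connected subset of the $k$-grid.

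Variable $j$ of $c$ occurs only in the blocks $c-L'\delta$, $\delta\in\Delta$. In each of these blocks it occupies the hyperplanes $p_0=j$ and $p_1=j$, and possibly further hyperplanes on which $p_1$ is constant. All of these meet $p_0=j$, so their union is connected. Blocks $c$ and $c-L'e_i$ are joined along the hyperplane $p_l=j$, for any $l\in\{0,1\}$ with $l\ne i$. ∎

**Lemma 2.**

*(Up) In a valid $k$-configuration over $x$, the values $\alpha(c)$ and $s(c)$, for $c\in G'$, are the addresses and states of a valid $(k+1)$-configuration over $x$. Moreover, every sample passes (V3).*

*(Down) Let $x\in A$. For every $(k+1)$-configuration over $x$, valid or not, there is a $k$-configuration over $x$ in which block $c$ consists of valid sites whenever the site $c$ is valid.*

*Proof.* (Up) Take the assignment given by Lemma 1. By (F1), $V$ accepts at every $c$, so (V3) holds. By (V1), the sites with $\alpha(c)=0$ form a $(k+2)$-grid, and $\alpha$ gives the addresses relative to it. By (V2), $r(c)$ is the level-$(k+1)$ rule for the address and letter of $c$. So (F2) and (F3) say that $c$ is valid.

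(Down) Set $w(c)$, $\alpha(c)$, $r(c)$ and $s(c)$ to the sample, address, rule and state of $c$. Since $x\in A$, the machine $V$ accepts, so the auxiliary variables can be set to satisfy (F1). If $c$ is valid, then (F2) and (F3) hold too. Apply Lemma 1. ∎

By iterating (Up), each $y\in B$ determines grids $\mathbb Z^{d+1}=G_0\supset G_1\supset\cdots$ and valid $k$-configurations $y_k$ on $G_k\supset G_{k+1}$, with $y_0=y$. Translating $y$ translates this whole hierarchy.

## 5. Proof of the theorem

### Part (a)

Let $y\in B$ lie over $x$. For every $k$ and every $c\in G_{k+1}$, the restriction of $x$ to $\varphi(c)+U_k$ avoids the forbidden patterns printed in the first $k$ steps. By (C1), $\varphi(c)$ ranges over all of $\mathbb Z^d$. The sides of $U_k$ tend to infinity, so $x\in A$.

Conversely, let $x\in A$ and $k\ge1$. Take a $k$-configuration over $x$ in which $z=-\lfloor L_k/2\rfloor$ is a site whose address $p$ is in the free zone and whose state is $\beta(p)$. The other states are arbitrary. The site $z$ is valid.

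Applying (Down) $k$ times gives a $0$-configuration over $x$ that is valid on $z+\prod_i[0,L_{k,i})$. These boxes exhaust $\mathbb Z^{d+1}$ as $k\to\infty$. By compactness, some $y\in B$ lies over $x$.

### Part (b)

Let $y,\tilde y\in B$ lie over the same $x$, with hierarchies $(G_j,y_j)$ and $(\tilde G_j,\tilde y_j)$. Let $W$ be finite.

**Following a bit upwards.** The label of a bit of $y_j$ is determined by its site, its track and $G_{j+1}$. There are two cases.

- The label is a literal of a state variable $s_\tau(c)$. Then the bit is a copy, or a negated copy, of bit $\tau$ of $y_{j+1}$ at $c$. Call the latter its *parent*. In coordinate $i$, the two sites differ by at most $L_{j+1,i}$.

- Otherwise, call the bit *terminal*. Its value is then determined by $x$ and $G_{j+2}$. Indeed, these determine $G_{j+1}$, the labels, the samples and the address variables. The switches follow by (V2), and the auxiliary variables by the uniqueness in the Fact.

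Starting from each of the finitely many state bits of $y$ in $W$, follow the chain of parents. Each chain either ends at a terminal bit or is infinite. Choose $k\ge2$ so large that every finite chain ends at a level at most $k-2$, and $W\subseteq\prod_i[-L_{k,i},L_{k,i}]$. Since $L_{1,i}+\dots+L_{k,i}<2L_{k,i}$, every infinite chain passes at level $k$ through the set

$$K=G_k\cap\textstyle\prod_i[-3L_{k,i},3L_{k,i}).$$

This set has the form $z^*+L_k\{0,\dots,5\}^{d+1}$ for some $z^*\in G_k$.

**Choosing the translation.** The states of $y_k$ on $K$ are legal. So the same pattern occurs in $\beta$ on some cube $p^*+\{0,\dots,5\}^{d+1}$ inside the free zone of $P_k$. By (C1), we can translate $\tilde y$ diagonally so that

$$z^*-L_kp^*\in\tilde G_{k+1}.$$

This does not change $x$, and it has two effects.

1. $\tilde G_j=G_j$ for all $j\le k$, because both are the $j$-grid through $z^*$.
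2. In $\tilde y_k$, the sites of $K$ have the addresses $p^*+\{0,\dots,5\}^{d+1}$. Their states are therefore given by $\beta$, and they equal the states of $y_k$ on $K$.

**Comparing the configurations.** By the first effect, the chains starting in $W$ are the same in $y$ and $\tilde y$ up to level $k$, with the same negations. Each finite chain ends at a level $j\le k-2$, so its terminal bit has the same value in both. By the second effect, each infinite chain has the same value in both at level $k$.

Hence $y$ and $\tilde y$ have the same states on $W$. They have the same letters by assumption, and the same addresses because $\tilde G_1=G_1$. So they agree on $W$. ∎
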